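\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Isom}{\mathrm{Isom}}

\title{Invariant embeddings of unimodular planar graphs\\ with a prescribed vertex set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a unimodular random graph and an invariant point process in the Euclidean or the hyperbolic plane, can the graph be drawn on the points of the process, invariantly and without crossings? Tim\'ar and T\'oth characterized the graphs of finite expected degree that have a locally finite invariant embedding on some vertex set. We answer the question for every ergodic graph and every ergodic process of finite intensity, with no assumption on degrees or accumulation points. Besides Halin's planarity condition, the only obstruction is one Gauss--Bonnet equation. We characterize unimodular embeddability in the same generality. For amenable graphs and for periodic hyperbolic graphs, the drawing can be a deterministic function of the points.
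\end{abstract}

\section{Introduction}

An isometry-invariant random graph drawn in the Euclidean or the hyperbolic plane $M$ determines two simpler objects. One is its vertex set, an invariant point process. The other is the abstract graph seen from a typical vertex, which is unimodular \cite{AL}. \emph{Which pairs arise in this way?} A finite planar graph can be drawn on any set with the right number of points, if its edges may bend \cite{PW}. In the same spirit one may ask whether the uniform infinite planar triangulation can be drawn on a randomly placed copy of $\Z^2$, or the $7$-regular triangulation on a Poisson process.

Earlier embedding theorems leave the vertex set free. Benjamini and Tim\'ar \cite{BT} treated one-ended graphs, and Tim\'ar and T\'oth \cite{TT} allowed any number of ends. Call a graph \emph{properly planar} if it has a locally finite embedding into the plane. The main theorem of \cite{TT} concerns ergodic, properly planar unimodular graphs of finite expected degree. Such a graph has a locally finite invariant embedding into $\R^2$ exactly when it is amenable, and into $\H^2$ exactly when it is not. The same holds for unimodular embeddings of positive intensity. The vertices are wherever the construction puts them; in $\H^2$ they are centers of a circle packing. This leaves three questions.
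\begin{enumerate}
\item What happens if the expected degree is infinite, or if embeddings may have accumulation points?
\item Which point processes can serve as the vertex set of a given graph?
\item Can the drawing be a deterministic function of its vertex set?
\end{enumerate}
We answer the first two completely. We answer the third in the Euclidean plane, and for periodic graphs in the hyperbolic plane.

\subsection{Our main results}

Let $\kappa\in\{0,-1\}$ be the curvature of $M$. Graphs are simple, connected, infinite and locally finite. Embeddings may have accumulation points unless they are called locally finite. The answers depend on one parameter of the graph.

\begin{proposition}\label{prop:beta}
An ergodic, properly planar unimodular graph $(G,o)$ has an equivariant random spanning tree $T$, and
\[
\beta(G)=\tfrac12\,\E[\deg_T(o)]-1\in[0,\infty]
\]
does not depend on the choice of $T$. We have $\beta(G)=0$ if and only if $G$ is amenable, and $\beta(G)<\infty$ if and only if $G$ has finite expected degree.
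\end{proposition}

Thus $\beta(G)+1$ is the cost of $G$ \cite{Gab}. For a tree $\beta=\E[\deg(o)]/2-1$, and for a triangulation of the plane $\beta=\E[\deg(o)]/6-1$.

\begin{theorem}\label{thm:main}
Let $(G,o)$ be an ergodic unimodular graph, and let $\omega$ be an ergodic isometry-invariant point process in $M$ of intensity $\lambda\in(0,\infty)$. The following are equivalent.
\begin{enumerate}
\item[(1)] $G$ has an invariant embedding whose vertex set has the law of $\omega$.
\item[(2)] $G$ has a locally finite invariant embedding whose vertex set has the law of $\omega$.
\item[(3)] $G$ is almost surely properly planar, and $2\pi\lambda\,\beta(G)=-\kappa$.
\end{enumerate}
\end{theorem}

So an amenable properly planar graph can be drawn on every ergodic process in $\R^2$. A non-amenable one determines an intensity in $\H^2$, and can be drawn on every ergodic process of that intensity. The intensity is $3/\pi$ for the $7$-regular triangulation and $1/\pi$ for the $3$-regular tree. A graph of infinite expected degree has no invariant embedding at all. For unimodular embeddings the degrees play no role.

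\begin{theorem}\label{thm:unimod}
An ergodic unimodular graph has a unimodular embedding into
\begin{itemize}
\item the hyperbolic plane if and only if it is almost surely properly planar;
\item the Euclidean plane if and only if it is almost surely properly planar and amenable.
\end{itemize}
In both cases the embedding can be chosen locally finite.
\end{theorem}

The drawing in Theorem \ref{thm:main} uses extra randomness, which can often be removed. Call $G$ \emph{periodic} if it has a locally finite embedding into $\H^2$ that is preserved by a lattice with finitely many orbits of vertices. Such a graph has a unique unimodular rooting. Regular hyperbolic tilings and regular trees of degree at least $3$ are examples.

\begin{theorem}\label{thm:factor}
Let $H$ be the group of translations of $\R^2$, or the group of orientation-preserving isometries of $\H^2$. Let $\omega$ be an ergodic $H$-invariant point process of intensity $\lambda\in(0,\infty)$ with almost surely trivial stabilizer. Let $G$ be an ergodic unimodular graph that satisfies condition (3), and in the hyperbolic case assume that $G$ is periodic. Then $G$ has a locally finite embedding with vertex set $\omega$ that is a measurable $H$-equivariant function of $\omega$.
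\end{theorem}

Periodicity cannot simply be dropped (Example \ref{ex:nofactor}). We do not determine which other non-amenable graphs can be drawn as functions of a given process. Our edges are curves, and we give no bounds on their lengths.

The necessity of the equation in (3) is close to known facts: it is a form of the fixed price theorem for $\Isom(\H^2)$ of Conley, Gaboriau, Marks and Tucker-Drob \cite{CGMT}; compare also \cite{AM,AHNR18}. The main new point of Theorem \ref{thm:main} is that the equation is sufficient. The Euclidean half of Theorem \ref{thm:factor} follows by combining our method with a theorem of Rudolph \cite{Rud}; for grids as abstract factor graphs see \cite{Tim}. Several ideas are borrowed. Spanning trees are obtained from one-ended dual forests as in \cite{BLPS,CGMT}. Proposition \ref{prop:move} is related to Holroyd's locally finite matchings \cite{Hol}. Section \ref{sec:factor} is modelled on Hjorth's edge-by-edge construction of free group actions \cite{Hjo}, with the added constraints that edges must not cross and faces must close up.

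Section \ref{sec:prelim} fixes definitions and lists the results we quote. Proposition \ref{prop:beta} is proved in Section \ref{sec:trees}. Section \ref{sec:move} shows that point processes of equal intensity differ by an equivariant homeomorphism. Section \ref{sec:embed} constructs the embeddings of Theorems \ref{thm:main} and \ref{thm:unimod}, and Section \ref{sec:factor} those of Theorem \ref{thm:factor}. Section \ref{sec:no} proves the necessary conditions and does not depend on Sections \ref{sec:embed} and \ref{sec:factor}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Unimodular graphs and their embeddings}

A random rooted graph is \emph{unimodular} if it satisfies the Mass Transport Principle (MTP), and \emph{ergodic} if its law is extremal among unimodular laws. An \emph{equivariant decoration} is sampled from a law that depends measurably on the graph, commutes with isomorphisms and ignores the root. Conditionally independent decorations can be added to a unimodular graph or to an invariant embedding. \emph{Amenable} means invariantly amenable: there is an equivariant increasing sequence of partitions into finite connected classes, in which any two vertices eventually share a class. Two-ended unimodular graphs are amenable. See \cite{AL} for these notions.

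An \emph{embedding} maps vertices to distinct points and edges to arcs that meet only at common endpoints. It is \emph{locally finite} if each compact set meets finitely many edges. A \emph{unimodular embedding} of $(G,o)$ is a random rooted embedded copy of it, taken up to isometries, that satisfies the MTP. An \emph{invariant embedding} is an invariant random embedded graph whose vertex set has finite intensity and whose Palm version is a unimodular embedding of $(G,o)$. If $G$ is ergodic, then almost every non-empty ergodic component of an invariant embedding of $G$ is again one. Indeed, the Palm laws of the components are unimodular and average to the law of $G$.

We use the following results.
\begin{enumerate}
\item[(R1)] The existence part of \cite[Theorem 1]{TT}, as stated in the introduction.
\item[(R2)] A planar graph is properly planar if and only if neither $K_5$ nor $K_{3,3}$ is a $*$-minor of it (\cite{Hal}, in the form of \cite[Theorem 2]{TT}). In a \emph{$*$-minor}, all branch sets but one are finite and connected, and the last is a union of infinite connected sets.
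\item[(R3)] Every properly planar graph has an equivariant random rotation system that comes from a locally finite embedding \cite[Section 4]{TT}. The construction there is for a deterministic graph and involves no moment condition.
\item[(R4)] All treeings of a probability measure preserving countable equivalence relation have the same expected degree, finite or not \cite[Th\'eor\`eme IV.1]{Gab}.
\item[(R5)] A locally finite probability measure preserving graph whose components are infinite and almost surely not two-ended has a measurable spanning subforest with one-ended components \cite{CGMT}.
\end{enumerate}
In a one-ended forest every vertex has a parent and finitely many descendants.

\subsection{Factors}

Let $H$ be $\Isom(M)$ or one of the groups in Theorem \ref{thm:factor}. A \emph{system} is an essentially free probability measure preserving action of $H$, together with an equivariant orientation of $M$. Any invariant random object becomes part of a system after adding an independent Poisson process and a fair random orientation. A \emph{factor} is a measurable equivariant function of the system. For a factor family $A$ of points, edges or other bounded objects, $|A|$ denotes its intensity. By the MTP, factor bijections preserve intensity.

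Freeness has the following standard consequences. A factor family has factor subfamilies of every smaller intensity. A locally finite factor graph has a proper factor coloring by $\N$. A choice among countably many options can be made as a factor for each member of a family. The curves, discs and homeomorphisms that we choose can be taken piecewise linear with rational data in a factor triangulation, so such choices are measurable.

We also \emph{toss coins by color}, a device that goes back to Ab\'ert and Weiss \cite{AW}. Suppose a coin is tossed for each member of a family, and we observe at each member a quantity that depends on finitely many coins, each coin affecting finitely many observations. Color the members so that the coins in any one observation have distinct colors, and toss one coin per color instead. Expectations are unchanged, and every outcome is now a factor.

\section{Spanning trees of properly planar graphs}\label{sec:trees}

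Consider a locally finite plane graph. A \emph{parent assignment} picks for each finite face $f$ a boundary edge $e_f$. The face on the other side of $e_f$ is the \emph{parent} of $f$. We require that no face is its own ancestor, and that every finite face has finitely many descendants.

\begin{lemma}\label{lem:tree}
The edges not of the form $e_f$ form a spanning tree.
\end{lemma}

\begin{proof}
A cycle encloses finitely many faces, all finite. Following parents from one of them we must leave the cycle, so it contains some $e_f$. The endpoints of $e_f$ are joined by the rest of the boundary of $f$, and the deleted edges on it belong to children of $f$. By induction on the number of descendants, these endpoints are joined by undeleted edges.
\end{proof}

\begin{lemma}\label{lem:parent}
Let $G$ be a unimodular graph that is almost surely not two-ended, decorated as in (R3). Then $G$ has an equivariant parent assignment.
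\end{lemma}

\begin{proof}
Add i.i.d.\ labels and take a one-ended spanning forest by (R5). Color the vertices by $\N$ so that distinct vertices of a finite face have distinct colors. The \emph{key} of a vertex is the pair consisting of its number of descendants and its color, ordered lexicographically.

For a finite face $f$, let $v$ be its vertex of largest key. Number the corners at $v$ from $1$ to $\deg v$, clockwise from the edge to the parent of $v$. Let $i$ be the largest number of a corner of $f$. The face at corner $\deg v$ contains the parent of $v$, whose key is larger, so $i<\deg v$. Let $e_f$ be the edge between corners $i$ and $i+1$.

The parent of $f$ contains $v$. If it is finite, then either its largest key is larger than that of $v$, or its top vertex is $v$ and its number $i$ is larger. So the pair $(\text{key},i)$ strictly increases from child to parent. These pairs are well-ordered, so there is no cycle and no infinite chain of descendants. K\H{o}nig's lemma finishes the proof.
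\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:beta}]
Two equivariant spanning trees, sampled independently and supplemented with i.i.d.\ labels, are treeings of one equivalence relation. By (R4) they have the same expected degree, which is at least $2$ \cite[Theorem 6.1]{AL}.

If $G$ is amenable, extend spanning trees of the finite classes from each partition to the next. Finite trees have average degree below $2$, and finite simple planar graphs below $6$. The MTP and monotone convergence give $\beta(G)=0$ and $\E[\deg(o)]\le6$.

Otherwise $G$ is not two-ended, and the two lemmas give a spanning tree $T$. The finite faces with at most $n$ descendants split into finite maximal subtrees. A subtree of $k$ faces has at least $3k$ sides, of which $2k-1$ lie on deleted edges. So at least $k$ sides lie on edges of $T$. By the MTP, and letting $n\to\infty$, the number of finite faces per vertex is at most $\E[\deg_T(o)]$. Finite faces are in bijection with deleted edges, hence
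\[
\E[\deg_T(o)]\le\E[\deg(o)]\le3\,\E[\deg_T(o)].
\]
Finally, $\beta(G)=0$ would force $T$ to have at most two ends and $G$ to be amenable \cite[Theorems 6.2 and 8.9]{AL}.
\end{proof}

\section{Moving one point process onto another}\label{sec:move}

The goal of this section is the following.

\begin{proposition}\label{prop:move}
Let $\xi$ and $\eta$ be factor point sets of an ergodic system, with $|\xi|=|\eta|<\infty$. There is a factor homeomorphism of $M$ that maps $\xi$ onto $\eta$.
\end{proposition}

We will match the two sets by disjoint arcs. To keep the arcs from accumulating, we draw them along the boundary of a region that grows to fill the plane.

\subsection{An auxiliary triangulation}

\begin{lemma}\label{lem:scaffold}
In any system, a factor point set of finite intensity is contained in the vertex set of a locally finite geodesic factor triangulation $P$ of finite intensity. Moreover $P$ has a factor parent assignment, and the spanning tree $T$ of Lemma \ref{lem:tree} satisfies
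\begin{equation}\label{eq:GB}
|T|=|V(P)|-\frac{\kappa}{2\pi}.
\end{equation}
\end{lemma}

\begin{proof}
Take a maximal $1$-separated factor set. Its Delaunay cells are uniformly bounded convex polygons. Triangulate each cell, using the given points in it as additional vertices. The dual graph is $3$-regular and one-ended, so (R5) gives a parent assignment.

Let $v,e,f$ be the intensities of vertices, edges and triangles. A triangle has angle sum $\pi+\kappa\cdot\text{area}$, so the MTP gives $2\pi v=\pi f+\kappa$. Also $2e=3f$. Hence $|T|=e-f=f/2=v-\kappa/2\pi$.
\end{proof}

\subsection{Exhausting the plane}\label{subsec:exhaust}

Let the system be ergodic, and let $K$ be a factor spanning subforest of $T$ with infinite components. The boundary of a closed regular neighborhood $N$ of $K$ consists of directed bi-infinite curves, the \emph{lines} of $K$. An edge of $T\setminus K$ is \emph{unused}. It leaves $N$ through two short intervals, its \emph{gates}. They lie on different lines, because $T$ is a tree. We enlarge $N$ in three ways.
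\begin{enumerate}
\item[(a)] Add a collar along all lines.
\item[(b)] Add thin bands along some unused edges. These edges become part of $K$.
\item[(c)] Add a neighborhood of a triangle $f$ whose two sides other than $e_f$ are already in $N$. This glues a disc to $N$ along an interval without gates.
\end{enumerate}
Steps (a) and (c) do not change the lines, up to an order-preserving identification. A \emph{round} consists of finitely many steps (a) and (b), followed by (c) for all eligible triangles. An arc that ends on a line can be prolonged across collars and discs, keeping its order among other such arcs and avoiding the bands.

Suppose every edge of $T$ is eventually added. Then so is every triangle, by induction on the number of descendants, and the interiors of the sets $N$ exhaust $M$. In that case:
\begin{quote}
$(*)$ If each round draws a locally finite family of arcs in the newly added part of $N$, then the union over all rounds is locally finite.
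\end{quote}

Call the lines \emph{ergodic} if every factor family of lines is almost surely empty or almost surely everything. Let $A$ and $A'$ be factor sets of points on ergodic lines, of finite positive intensities. Apply the mean ergodic theorem to the shift along the lines, and cut the lines at a sufficiently sparse factor set. This gives a factor partition into bounded intervals $I$ for which the total discrepancy
\begin{equation}\label{eq:avg}
\sum_I\left|\frac{\#(A\cap I)}{|A|}-\frac{\#(A'\cap I)}{|A'|}\right|
\end{equation}
has arbitrarily small intensity. One partition can serve finitely many pairs $A,A'$.

\subsection{Keeping the lines ergodic}

Let $M=\H^2$. By \eqref{eq:GB} the expected degree of $T$ exceeds $2$, so $T$ has infinitely many ends \cite[Theorem 6.2]{AL}. By (R5) it contains a one-ended factor spanning forest $F$. Since $|F|=|V(P)|$,
\begin{equation}\label{eq:spare}
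|T\setminus F|=\frac1{2\pi}.
\end{equation}

\begin{lemma}\label{lem:dense}
Let $B_0\subset B_1\subset T\setminus F$ be factor sets of edges. Assume that $F\cup B_0$ has ergodic lines, or that $B_0=\emptyset$ and $B_1=T\setminus F$. Among the factor sets $B$ with $B_0\subset B\subset B_1$, those for which $F\cup B$ has ergodic lines are dense in the metric $|B\triangle B'|$.
\end{lemma}

\begin{proof}
Let $D$ be the set of half-edges of $T\setminus F$, with its Palm probability measure. Each component of $F$ has one line. This line meets $D$, and by the MTP it has no first or last element of $D$. Let $\tau(d)$ be the element that follows $d$ on it. Let $\sigma_B$ exchange the two halves of each edge of $B$ and fix the rest. The lines of $F\cup B$ correspond to the orbits of $\tau_B=\tau\sigma_B$. Put $\sigma=\sigma_{B_1\setminus B_0}$. Under either hypothesis, a function invariant under $\tau_{B_0}$ and $\sigma$ is constant; in the second case this is because $T$ is connected.

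For a bounded function $\varphi$ of mean zero on $D$ and $\varepsilon>0$, let $U$ be the set of those $B$ for which
\[
\Big\|\frac1n\sum_{i<n}\varphi\circ\tau_B^i\Big\|_1<\varepsilon\quad\text{for some }n.
\]
It is open, and our metric space is complete. Membership in a suitable countable family of such sets implies that $\tau_B$ is ergodic. By Baire's theorem it suffices to show that $U$ is dense.

Given $B$ and $\delta\in(0,1)$, change the status of each edge of $B_1\setminus B_0$ independently with probability $\delta$, obtaining $B'$. A forward orbit of $\tau_{B'}$ never meets an edge twice. Indeed, it moves forward along the line of a component of $F$. When it crosses an edge of the tree $T$, it continues from just after that edge in a new component, and never returns.

So each step uses a fresh coin, and the orbit is a Markov chain. From $d$ it moves to $\tau_{B_0}d$ or to $\tau_{B_0}\sigma d$, each with positive probability. The probabilities are the same for $d$ and $\sigma d$, so the chain preserves the measure. It is ergodic by the first paragraph. Hence the expectation of the displayed norm for $B'$ is below $\varepsilon/3$ for some $n$. Now toss the coins by color. By Markov's inequality, some outcome is a factor $B'\in U$ with $|B\triangle B'|\le3\delta|B_1|$.
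\end{proof}

\subsection{Proof of Proposition \ref{prop:move}}

Call the points of $\xi\setminus\eta$ red and those of $\eta\setminus\xi$ blue. They have equal intensities. Apply Lemma \ref{lem:scaffold} to $\xi\cup\eta$.

If $M=\H^2$, Lemma \ref{lem:dense} gives forests $K_1\subset K_2\subset\cdots$ with ergodic lines and union $T$. Join each red or blue point to a line of $K_1$ by a short arc.

If $M=\R^2$, put $K_k=T$ for all $k$. By \eqref{eq:GB}, $T$ has one or two ends, so there are at most two lines. If they are ergodic, draw short arcs as before. Otherwise there are two lines and one of them is a factor; we use only that one. Each vertex lies in a finite tree hanging from the bi-infinite path of $T$. Within the neighborhoods of these finite trees, join the red and blue points to the chosen line by disjoint arcs that avoid the other vertices.

In round $k$, use \eqref{eq:avg} to cut the lines into intervals in which the red and blue arc ends have total discrepancy of intensity below $2^{-k}$. In each interval, repeatedly connect two neighboring ends of opposite colors inside a collar, until the remaining ends have one color. The connections do not cross and do not enclose a remaining end. Prolong the remaining ends to the lines of $K_{k+1}$.

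The intensity of unconnected ends tends to zero, so almost surely every end gets connected. By $(*)$ we obtain a locally finite family of disjoint arcs that matches red points to blue points and avoids $\xi\cap\eta$. Surround the arcs by disjoint, locally finite closed discs that avoid $\xi\cap\eta$. In each disc take a homeomorphism that fixes the boundary and moves the red point to the blue one. Extend by the identity. \qed

\section{Embeddings into $\H^2$ and $\R^2$}\label{sec:embed}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (2) implies (1), and (1) implies (3) by Proposition \ref{prop:GB} below.

Assume (3). By Proposition \ref{prop:beta}, $G$ has finite expected degree, and it is amenable exactly when $M=\R^2$. By (R1) it has a locally finite invariant embedding $\mathfrak G$ into $M$, which we may take ergodic. In $\H^2$ its intensity is $\lambda$, by Proposition \ref{prop:GB}. In $\R^2$ we rescale it to have intensity $\lambda$.

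Take independent copies of $\mathfrak G$, $\omega$, a Poisson process and a fair orientation. Almost every ergodic component of their joint law is a system in which $\mathfrak G$ and $\omega$ keep their laws. Proposition \ref{prop:move} gives a factor homeomorphism $h$ with $h(V(\mathfrak G))=\omega$. The drawing $h(\mathfrak G)$ is invariant and locally finite. Sending unit mass from each vertex $v$ to $h(v)$ shows that its Palm version has the same underlying rooted graph as that of $\mathfrak G$.
\end{proof}

For the next proof we need a theorem of He and Schramm \cite{HS93,HS95}. Suppose that in a simple, locally finite triangulation of the plane, every square-summable vertex weight gives finite total weight to some infinite path. Then the triangulation has a circle packing that fills $\H^2$, and the packing is unique up to isometries. It depends measurably on the triangulation \cite[Section 3.4.1]{AHNR16}.

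\begin{proof}[Proof of Theorem \ref{thm:unimod}]
The conditions are necessary by Proposition \ref{prop:discrete} below. The Euclidean embedding is the Palm version of one given by Theorem \ref{thm:main}.

For the hyperbolic embedding, decorate $G$ as in (R3). If all faces are finite, then $G$ is one-ended, and Lemma \ref{lem:parent} gives a parent assignment. Otherwise glue a square grid $\Z\times\N$ into each infinite face along its boundary walk, and let the parent edge of each new square be its top side. In both cases we have a plane map with finite faces. It has a non-empty family of faces in which every member has a parent and finitely many descendants.

Subdivide the parent edge of each such face $f$ by $n(f)=1+2\sum n(f')$ new vertices, where the sum runs over the children of $f$. Inside $f$, join every new vertex on the edge of a child to two new vertices on $e_f$, using distinct vertices and no crossings. The resulting map contains an infinite binary tree. After two barycentric subdivisions it is a simple triangulation that contains a subdivision of $G$ and a binary tree with edges subdivided into four.

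By Cauchy--Schwarz, a uniform random ray of this tree has finite expected weight for every square-summable vertex weight. So the triangulation has a circle packing that fills $\H^2$. Joining the centers of tangent circles by geodesics draws $G$ without accumulation points. Up to isometries, the drawing is an equivariant decoration of $G$, so it is unimodular.
\end{proof}

\section{Embeddings as factors}\label{sec:factor}

We now prove Theorem \ref{thm:factor}. The process $\omega$ is itself an ergodic system. By Proposition \ref{prop:move}, it suffices to find some locally finite factor embedding of $G$ with intensity $\lambda$.

\subsection{The Euclidean plane}

By Theorem \ref{thm:main}, $G$ can be drawn on a Poisson process of intensity $\lambda$. Pass to an ergodic component under translations. It is a free action, and it is still an embedding of $G$ with intensity $\lambda$. By Rudolph's theorem, any two free ergodic probability measure preserving actions of $\R^2$ admit a measure preserving orbit equivalence that is an area-preserving homeomorphism on each orbit (\cite{Rud}; see \cite[Section 1.2]{Slu} for this formulation). Pull the drawing back to $\omega$ by such a map. The result is a locally finite factor embedding. The pulled-back Voronoi cells keep their areas, so the Palm measure of the vertices, and hence the intensity and the rooted graph, is unchanged.

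\subsection{Partial drawings in the hyperbolic plane}

Let $G$ be periodic. Passing to a subgroup of finite index, we may assume that its lattice $\Lambda$ is torsion-free and preserves orientation. Then $G/\Lambda$ is a finite graph in the surface $S=\H^2/\Lambda$. Put $\rho=1/\mathrm{area}(S)$. A Haar-random translate of the periodic drawing is an invariant embedding, so Proposition \ref{prop:GB} gives $\lambda=\rho\cdot\#V(G/\Lambda)$.

We will describe $S$ by a one-vertex graph $R\subset S$, and draw the preimage of $R$ in the universal cover as a factor with vertex intensity $\rho$. Lifting $G/\Lambda$ then gives a copy of $G$ in which every vertex orbit has intensity $\rho$. This is the embedding we need.

Take $P$, $T$ and $F$ from Section \ref{sec:move}. A \emph{partial drawing} is a locally finite plane graph in $N$ whose vertices carry copies of all half-edges of $R$, in the correct cyclic order. Each half-edge is either joined to a copy of its partner, or is \emph{loose}: it is an arc that ends on a line.

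\begin{lemma}\label{lem:start}
Let $a,b$ be two loops of $R$ and let $\rho_1>0$. There is $B_0\subset T\setminus F$ such that $F\cup B_0$ has ergodic lines, and its neighborhood $N$ contains a factor partial drawing with the following properties. It is a forest of $a$-edges and $b$-edges, $N$ is a regular neighborhood of it, and its vertices and edges have intensities $\rho_1$ and $\rho_1+|B_0|$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:dense} we can take $B_0$ non-empty and arbitrarily sparse. By ergodicity it touches every component of $F$. Let $C$ consist of $B_0$ and the rays of $F$ that start at its endpoints. Then $F\cup B_0$ is $C$ with finite trees attached, and $|E(C)|=|V(C)|+|B_0|$. For every $n$, the intensity of $V(C)$ is at most $2n|B_0|$ plus the intensity of vertices with more than $n$ descendants. So we may assume $4|E(C)|<\rho_1$.

Replace each vertex of degree $d$ in $C$ by a comb: a path of $d$ vertices joined by $a$-edges, each with a tooth attached by a $b$-edge. Both $a$-half-edges of a tooth are free, and the free half-edges of one tooth are consecutive around the comb. So the edges of $C$ can be drawn as $a$-edges between teeth, respecting the cyclic orders. This uses vertices of intensity $4|E(C)|$. Lengthen the paths until the intensity is $\rho_1$, and prolong all free half-edges to the lines.
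\end{proof}

\begin{lemma}\label{lem:join}
Suppose the lines are ergodic, $A$ and $A'$ are disjoint factor sets of loose ends of intensity $m$ each, and the unused edges have intensity at least $m$. Then we can add bands of intensity at least $m/20$, and join an end of $A$ to an end of $A'$ through each band, so that the new lines are ergodic.
\end{lemma}

\begin{proof}
Take a set $E$ of unused edges with $|E|=m/4$. Its gates have intensity $m/2$. Call an interval \emph{good} if it contains at least as many ends of $A$, and of $A'$, as gates of $E$. By \eqref{eq:avg} we can cut the lines so that the gates of $E$ outside good intervals have arbitrarily small intensity.

The two gates of an edge lie in different intervals. Tossing coins by color, we paint the intervals red and blue so that the edges of $E$ with one red and one blue gate have intensity at least $m/8$. Among them, those with both gates in good intervals have intensity above $m/10$. By Lemma \ref{lem:dense} they contain a set $B$ with $|B|\ge m/20$ whose addition keeps the lines ergodic.

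In each red interval, assign distinct ends of $A$ to the gates of $B$, preserving order. Do the same with $A'$ in the blue intervals. In a collar, lead each assigned end to its gate and all other ends to points between the gates. No crossings are needed, and no end leaves its interval. Then join the assigned ends through the bands.
\end{proof}

\subsection{Surfaces with cusps}

If $S$ is not compact, then $G/\Lambda$ lies in a compact core of $S$. This core is a thickened one-vertex graph $R$ with $r\ge2$ loops, and $(r-1)\rho=1/2\pi$. Start from Lemma \ref{lem:start} with $\rho_1=\rho$. By \eqref{eq:spare}, the edges still to be drawn have intensity
\[
r\rho-\rho-|B_0|=|T\setminus(F\cup B_0)|,
\]
which is that of the unused edges. Lemma \ref{lem:join} preserves this equality. Apply it in successive rounds to all loose ends of one loop, treating each loop infinitely often. In the limit all half-edges are joined and all edges of $T$ are used.

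By $(*)$ the drawing is locally finite. At every stage $N$ is a regular neighborhood of it, so like $T$ it is a tree. It is therefore the universal cover of $R$. A thin neighborhood of it is the universal cover of the core, and we lift $G/\Lambda$ there.

\subsection{Closed surfaces}

Let $S$ be closed of genus $g$, so that $(2g-2)\rho=1/2\pi$. Now we must also close up faces. We do so in infinitely many stages, each of which needs half as many new vertices as the one before.

\paragraph{The graph $R$.}
Cut $S$ along a simple loop $w$ into pieces of genera $h_1,h_2\ge1$. Let $R$ consist of $w$ and the standard loops of both pieces. It has two faces, and the two halves of $w$ divide its vertex into two \emph{sides}. A side of genus $h$ has half-edges $x_1,\dots,x_{4h}$ in this order. Here $x_{4j+1}$ is paired with $x_{4j+3}$, and $x_{4j+2}$ with $x_{4j+4}$. The corners of the side are $c_0,\dots,c_{4h}$, with $x_i$ between $c_{i-1}$ and $c_i$.

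To trace a face, we leave a corner along the next half-edge and enter the corner after its partner. The face of a side visits $c_0,c_3,c_2,c_1,c_4,\dots,c_{4h}$ and returns to $c_0$ along $w$. In a partial drawing, a \emph{walk} is a maximal sequence of corners linked by this rule.

\paragraph{Levels and labels.}
Each vertex gets a \emph{level} $n\ge1$. Its \emph{lower} side has \emph{stage} $n$, and its \emph{upper} side has stage $n+1$. Odd stages use the first side of $R$, and even stages the second. Write $h_n$ for the genus of stage $n$, and put $\rho_n=2^{-n}\rho$.

Corners get labels in $\Z/3$. In stage $1$ all labels are $0$. A side of stage $n\ge2$ gets parameters $(p,s,q)$, with $p=q=0$ for lower sides and $p,q\in\{1,2\}$ for upper sides. Its corners $c_0,c_1,c_2,c_3$ are labelled $p,\ p-1,\ s-1,\ s$, and all later corners are labelled $q$. So the labels before and after its half-edges are
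\[
\begin{array}{ccccc}
x_1&x_2&x_3&x_4&x_i\ (i>4)\\ \hline
(p,p-1)&(p-1,s-1)&(s-1,s)&(s,q)&(q,q).
\end{array}
\]
The \emph{type} of $x_i$ consists of its stage, its index $i$ and this pair. We only join \emph{matching} types, that is, those with equal stage, paired indices and reversed pairs. A matching pair of types of stage $n\ge2$ is
\begin{itemize}
\item \emph{closing} if it is an $x_1x_3$ pair with $p\ne0$ at $x_1$;
\item \emph{sprouting} if it is an $x_2x_4$ pair with $q=0$ at $x_4$.
\end{itemize}
All other matching pairs, including those of stage $1$, are \emph{ordinary}.

Stage and label will be constant along each walk. The \emph{last edge} of a face with label $0$ is its $w$-edge. The last edge of a face with label $1$ or $2$ is the one that leaves $c_0$ along $x_1$.

\paragraph{The construction.}
Start from Lemma \ref{lem:start}, using two loops of the first side and vertices of level $1$ with intensity $\rho_1$. Each round has four steps.
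\begin{enumerate}
\item \emph{Closing.} Whenever a walk has traced a whole face except for its last edge, draw that edge in a collar. For a label $p\ne0$, this joins an $x_1$ with parameter $p$ to an $x_3$ with $s=p$, a closing pair. For the label $0$, it joins two halves of $w$ at vertices whose level is the stage of the walk.
\item \emph{Labelling.} Label the new $w$-edges of each level by $1$ or $2$, with equal intensities. Once both $w$-edges at a vertex are drawn, its upper side gets parameters. We let $p$ and $q$ be the labels of the $w$-edges next to $c_0$ and $c_{4h}$. We distribute $s$ evenly over $\Z/3$ among the newly treated vertices with the same level and the same $(p,q)$.
\item \emph{Sprouting.} For each newly labelled upper side with $p=1$, place a new vertex of the next level in a collar. Give its lower side the parameters $(0,s-1,0)$, and join its $x_4$ to the $x_2$ of the old side. Its other half-edges are loose.
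\item \emph{Joining.} Take one ordinary pair of types, and let $m$ be the smaller of the intensities of their loose ends. If $m>0$, apply Lemma \ref{lem:join} with this $m$. Each ordinary pair is taken in infinitely many rounds.
\end{enumerate}
We check below that Lemma \ref{lem:join} always applies.

The last edge of a face is drawn only when that face is closed. So every walk is shorter than a face of $R$, or is a closed copy of one. Step 1 is possible because of the following property: \emph{the two loose ends of an unclosed walk are consecutive on a line, and the interval between them bounds with the walk a disc whose interior misses the drawing.} It holds initially, since $N$ is a regular neighborhood of the drawing. Prolonging ends extends these discs. Sprouting extends two of them and creates one between any two consecutive new ends. Joining glues them in pairs through half of a band. Closing seals off one disc and glues its two neighbors. Since walks have bounded length, only finitely many discs merge into one, and the property persists.

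\paragraph{Counting.}
We claim that level $n$ never has intensity above $\rho_n$, and that for $n\ge2$ each value of $(p,s)$, and each value of $(q,s)$, occurs in stage $n$ with intensity at most $\rho_n/3$. Indeed, by induction the $w$-edges of level $n-1$ have intensity at most $2\rho_n$, and half of them carry each label. Each gives its label to one vertex as $p$ and to one as $q$. The parameter $s$ is evenly distributed, and the vertices of level $n$ correspond to the upper sides with $p=1$. The same argument shows that all these bounds are attained in the limit, provided that level $n-1$ reaches intensity $\rho_{n-1}$ and all its $w$-edges get drawn.

So each type has a \emph{quota} that bounds its intensity. It is $\rho_n/3$ for the types of $x_2$ and $x_4$ in stage $n\ge2$, and $\rho_n$ for all other types of stage $n$. Matching types have equal quotas. Stage $n\ge2$ has six ordinary $x_2x_4$ pairs, one ordinary $x_1x_3$ pair, and $3(2h_n-2)$ further ordinary pairs. The quotas of all ordinary pairs therefore add up to
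\[
2h_1\rho_1+\sum_{n\ge2}(6h_n-3)\rho_n=2g\rho-\tfrac32\rho .
\]
The initial drawing takes $\rho/2+|B_0|$ of this. The remainder is $(2g-2)\rho-|B_0|$, which by \eqref{eq:spare} is the intensity of the unused edges. Each later ordinary edge uses one edge of $T$, and no other edge uses any. Hence \emph{at all times the unused edges have the same intensity as the total unfilled quota of the ordinary pairs}. In particular their intensity is at least $m$ in Step 4.

\paragraph{Convergence.}
We show by induction on $n$ that level $n$ reaches intensity $\rho_n$, that all half-edges of stage $n$ get joined, and that all $w$-edges of level $n$ get drawn. By the induction hypothesis, or by the initial choice if $n=1$, every type of stage $n$ reaches its quota in the limit.

Consider an ordinary pair of stage $n$. At each of its turns it gains edges of intensity at least $m/20$, so $m$ tends to $0$ along these turns. Thus its quota is filled, and almost surely all its half-edges get joined. Sprouting pairs are joined as soon as they appear.

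For $n\ge2$, a face with label $2$ consists of its last edge, a $w$-edge of level $n-1$, and ordinary or sprouting edges. So all these faces get closed. A face with label $1$ needs in addition the last edge of a face with label $2$, so these get closed too. A face with label $0$ needs only ordinary and sprouting edges and, if $n\ge2$, the last edge of a face with label $1$. So these faces also get closed, which draws all $w$-edges of level $n$. This completes the induction.

All quotas are filled, so all edges of $T$ are used, and by $(*)$ the final drawing is locally finite. Its vertex intensity is $\sum_n\rho_n=\rho$. Every corner lies in a disc whose boundary is a copy of a face of $R$. The union of the closed discs is open and closed, so it is the whole plane. Mapping each edge and each disc homeomorphically onto its model gives a factor covering map $\H^2\to S$. Lifting $G/\Lambda$ completes the proof of Theorem \ref{thm:factor}. \qed

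\section{Cases with no embedding}\label{sec:no}

\begin{lemma}\label{lem:halin}
If a graph has an embedding with finitely many vertices in each bounded set, then it is properly planar.
\end{lemma}

\begin{proof}
Consider a $*$-minor. Its finite branch sets span a finite plane graph. Every component of the last branch set is unbounded, so it lies in the outer face of this graph. Replacing all these components by a single vertex in the outer face shows that the $*$-minor is planar. Now apply (R2).
\end{proof}

\begin{proposition}\label{prop:GB}
If an ergodic unimodular graph $G$ has an invariant embedding of intensity $\lambda$, then it is almost surely properly planar and $2\pi\lambda\beta(G)=-\kappa$.
\end{proposition}

\begin{proof}
The first claim follows from Lemma \ref{lem:halin}. Add a spanning tree of $G$ from Proposition \ref{prop:beta}, and make everything part of a system. Apply Lemma \ref{lem:scaffold} to the vertex set of $G$. Attach each other vertex of $P$ as a leaf to a nearest vertex of $G$. This extends the spanning tree of $G$ to an abstract tree on $V(P)$ of intensity $\lambda(1+\beta(G))+|V(P)|-\lambda$. By (R4) this equals $|T|$, and \eqref{eq:GB} gives the claim.
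\end{proof}

For unimodular embeddings, discreteness of the vertex set has to be proved. We adapt the argument of Moore's triod theorem \cite{Moo}.

\begin{proposition}\label{prop:discrete}
Suppose that an ergodic unimodular graph $G$ has a unimodular embedding into $M$, possibly with accumulation points. Then $G$ is almost surely properly planar. If $M=\R^2$, then $G$ is amenable.
\end{proposition}

\begin{proof}
Both claims hold for $G=\Z$, so assume that $G$ has vertices of degree at least $3$. Let $V_{r,\delta}$ be the set of vertices $v$ with three edges of the following kind. Each reaches distance $2r$ from $v$, and up to that moment their parts outside the open ball $B(v,r/2)$ are at distance at least $\delta$ from one another. Every vertex of degree at least $3$ lies in $V_{r,\delta}$ for some rational $r,\delta>0$.

Fix $z\in M$, and cut the circle $\partial B(z,r)$ into $k=k(r,\delta)$ arcs of diameter below $\delta$. For $v\in V_{r,\delta}\cap B(z,r/2)$, follow its three edges until they first hit the circle. This gives a tripod that ends in three different arcs. Tripods of different vertices are disjoint, because each of these edges leaves the closed disc before it ends. Two tripods ending in the same three arcs would give, with a point outside the circle, a planar drawing of $K_{3,3}$. So $B(z,r/2)$ contains at most $\binom k3$ points of $V_{r,\delta}$. For every radius $L$, the MTP now gives
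\[
\E\big[\mathbf 1_{\{o\in V_{r,\delta}\}}\,\#(V(G)\cap B(o,L))\big]=\E\big[\#(V_{r,\delta}\cap B(o,L))\big]<\infty .
\]
Hence every bounded set almost surely contains finitely many vertices, and Lemma \ref{lem:halin} applies.

If $M=\R^2$, then, as in \cite{BT}, overlay a square grid of mesh $L$ in uniformly random position and direction. Deleting the edges whose endpoints lie in different squares leaves finite components. The probability that an edge at $o$ is deleted tends to $0$ as $L\to\infty$. So $G$ is amenable.
\end{proof}

Finally, extra randomness is sometimes needed in Theorem \ref{thm:main}.

\begin{example}\label{ex:nofactor}
Take the $4$-regular Cayley tree of the free group, and let $\phi$ be the homomorphism to $\Z$ that maps both generators to $1$. Let $(\epsilon_k)_{k\in\Z}$ be fair bits, and let $u$ be uniform in $\{0,1,2\}$. Attach $1+\epsilon_{\phi(v)}+2\,((\phi(v)+u)\bmod 3)$ leaves to each vertex $v$. Suitably rooted, this is an ergodic unimodular tree $G$ with $0<\beta(G)<\infty$. By Theorem \ref{thm:main} it can be drawn on a Poisson process in $\H^2$.

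The graph determines the sequence of bits seen from each vertex. Let $A_n$ consist of the vertices $v$ with $\sum_{|k|\le n}\epsilon_{\phi(v)+k}>n$, together with their leaves. The density of $A_n$ stays away from $0$ and $1$, and the density of its boundary tends to $0$. Suppose the drawing were a factor of the Poisson process. Then the events that the vertex nearest to the origin lies in $A_n$ would be asymptotically invariant, with probabilities bounded away from $0$ and $1$. This is impossible. The representation of $H$ on mean-zero functions of the Poisson process is contained in a multiple of the regular representation, and $H$ is non-amenable, so it has no almost invariant vectors.
\end{example}

\end{document}
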